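\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\tr}{\widetilde{\boldsymbol{r}}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sharp smoothness conditions with mixed norms]
{Sharp smoothness conditions with mixed norms for multilinear Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multilinear Fourier multipliers, H\"ormander multiplier theorem, mixed norms, Hardy spaces, $BMO$}
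\subjclass[2020]{42B15, 42B25, 42B30}

\begin{abstract}
We consider $N$-linear Fourier multipliers having $s_k$ derivatives in $L^{r_k}$ with respect to the $k$th variable, uniformly on dyadic annuli. For all $1\le r_k\le\infty$ and $0<p_k\le\infty$, we give a necessary and sufficient condition on $(s_1,\dots,s_N)$ for the $H^{p_1}\times\dots\times H^{p_N}\to L^p$ estimate. This extends a bilinear theorem of Miyachi, Shida, and Tomita to the whole range of exponents, and settles the case $r>2$ left open by Grafakos and Park. Estimates involving $BMO$ and $H^1$ are also obtained under vanishing conditions.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$. A bounded function $m$ of $\xi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$ determines the multilinear Fourier multiplier operator
\[
T_m(f_1,\dots,f_N)(x)=\frac1{(2\pi)^{nN}}\int_{\R^{nN}}
m(\xi)\prod_{k=1}^N e^{ix\cdot\xi_k}\widehat{f_k}(\xi_k)\,d\xi,
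\qquad f_k\in\calS(\R^n).
\]
The theory of multipliers satisfying $|\partial^\alpha m(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ is due to Coifman-Meyer \cite{CM}, Kenig-Stein \cite{KS}, and Grafakos-Torres \cite{GT}. Since the work of Tomita \cite{Tomita}, much attention has been paid to the question of how little smoothness is needed.

Some notation is required to describe what is known. For $\br=(r_1,\dots,r_N)\in[1,\infty]^N$, $\bs=(s_1,\dots,s_N)\in\R^N$, and $\langle y\rangle=(1+|y|^2)^{1/2}$, put
\[
\|F\|_{L^{\br}}=\Big\|\cdots\big\|\|F\|_{L^{r_N}_{\xi_N}}\big\|_{L^{r_{N-1}}_{\xi_{N-1}}}\cdots\Big\|_{L^{r_1}_{\xi_1}},
\qquad
\|F\|_{W^{\bs}_{\br}}=\big\|\langle D_{\xi_1}\rangle^{s_1}\cdots\langle D_{\xi_N}\rangle^{s_N}F\big\|_{L^{\br}}.
\]
Thus $\xi_N$ is the innermost variable; any other order is obtained by relabeling. Fix $\Psi\in C_c^\infty(\R^{nN})$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{j\in\Z}\Psi(2^{-j}\xi)=1$ for $\xi\ne0$, and let $m_j(\xi)=m(2^j\xi)\Psi(\xi)$. Our subject is the estimate
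\begin{equation}\label{main}
\|T_m(f_1,\dots,f_N)\|_{L^p}\lesssim
\Big(\sup_{j\in\Z}\|m_j\|_{W^{\bs}_{\br}}\Big)\prod_{k=1}^N\|f_k\|_{H^{p_k}},
\qquad \frac1p=\sum_{k=1}^N\frac1{p_k},
\end{equation}
for $f_k\in\calS\cap H^{p_k}$. Here $H^q=L^q$ for $1<q\le\infty$, and the $L^p$-norm on the left means the $BMO$-norm when $p=\infty$.

Suppose first that $r_1=\dots=r_N=r\in(1,2]$ and $p<\infty$. Then \eqref{main} holds if and only if
\begin{equation}\label{GP}
s_1,\dots,s_N>\frac nr,\qquad
\sum_{k\in J}\Big(\frac{s_k}n-\frac1{p_k}\Big)>-\frac1{r'}
\quad(\emptyset\ne J\subset\{1,\dots,N\}).
\end{equation}
For $r=2$ the sufficiency was established in \cite{GMT,MT-RMI,GN1,GMNT}, and the failure in the limiting cases by Park \cite{Park-end}. The case $1<r<2$ is due to Grafakos-Park \cite{GP}, who left the case $r>2$ as an open problem. For unequal $r_k$, Miyachi-Shida-Tomita \cite[Theorem 1.1]{MST} proved \eqref{main} when
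\begin{equation}\label{MST}
N=2,\quad \br=(\infty,2),\quad s_1>0,\quad s_2>n/2,\quad (p_1,p_2)=(2,\infty)\text{ or }(2,2).
\end{equation}
An earlier criterion with mixed norms appears in \cite{MT-TMJ}.

Our first theorem decides the validity of \eqref{main} for every choice of the parameters, the limiting cases included.

\begin{thm}\label{thm1}
Let $N\ge2$, $1\le r_k\le\infty$, $0<p_k\le\infty$, and $s_k\in\R$. Then \eqref{main} holds for all $m\in L^\infty(\R^{nN})$ if and only if
\begin{equation}\tag{A}\label{A}
s_k>\max\Big\{\frac n{r_k},\ \frac n2-\frac n{p_k}\Big\},\qquad k=1,\dots,N,
\end{equation}
and, for every nonempty $J\subset\{1,\dots,N\}$,
\begin{equation}\tag{B}\label{B}
\sum_{k\in J}\Big(\frac n{\min\{p_k,2\}}-s_k\Big)<\min\Big\{\frac n2,\ \frac n{r_l'}\Big\},
\qquad\text{where } l=\max J.
\end{equation}
\end{thm}

When all $r_k$ equal $r\le2$, these conditions reduce to \eqref{GP}. When all $r_k$ equal $r>2$, the theorem solves the problem of \cite{GP}. In that case \eqref{GP} is not sufficient in general, as the example $N=p_1=p_2=2$, $n/r<s_1=s_2\le n/4$ shows. We record three bilinear cases.

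\begin{cor}\label{cor}
Let $N=2$.
\begin{enumerate}
\item For $\br=(\infty,2)$ and $0<p_1,p_2\le\infty$, the estimate \eqref{main} holds if and only if
\[
s_1>\Big|\frac n{p_1}-\frac n2\Big|,\quad
s_2>\max\Big\{\frac n2,\frac n{p_2}-\frac n2\Big\},\quad
s_1+s_2>\max\Big\{\frac n{p_2},\frac np-\frac n2\Big\}.
\]
\item For $2\le r_1,r_2\le\infty$, the $L^2\times L^2\to L^1$ estimate holds if and only if $s_1>n/r_1$, $s_2>n/r_2$, and $s_1+s_2>n/2$.
\item For $1\le r_1,r_2\le\infty$, the $L^2\times L^\infty\to L^2$ estimate holds if and only if $s_1>n/r_1$ and $s_2>\max\{n/r_2,n/2\}$.
\end{enumerate}
\end{cor}

Part (1) extends \eqref{MST} to all exponents and shows that the inequalities in \eqref{MST} must be strict. By part (2), the $n/2$ derivatives that \eqref{MST} puts on one variable may, for $L^2\times L^2\to L^1$, be shared between the two variables in any proportion.

Results with $r>2$ are also known for the isotropic Sobolev spaces $L^r_s(\R^{nN})$; see \cite{GHH,GN3,GHHP}. Taking $s_k=s/N$ in Theorem \ref{thm1}, we recover the $L^2\times\dots\times L^2\to L^{2/N}$ estimate of \cite{GHH,GHHP} for $2\le r<\infty$ and $s>\max\{(N-1)n/2,Nn/r\}$. For general $p_k$ the isotropic problem is a different one, and we do not treat it.

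The second theorem extends \cite[Theorem 1.2]{MST}, which concerns the parameters \eqref{MST}. For related estimates into Hardy spaces under $L^2$-based conditions, see Lee-Park \cite{LP}. Under \eqref{A}, we may and do take $m$ continuous away from the origin (see Section \ref{sec3}).

\begin{thm}\label{thm2}
Assume \eqref{A}, \eqref{B}, and $\sup_j\|m_j\|_{W^{\bs}_{\br}}<\infty$.
\begin{enumerate}
\item Let $Z$ be a set of indices $k$ such that $p_k=\infty$ and $m$ vanishes on $\{\xi\ne0:\xi_k=0\}$. Then \eqref{main} holds with $\|f_k\|_{BMO}$ in place of $\|f_k\|_{L^\infty}$ for all $k\in Z$.
\item If $p=1$ and $m$ vanishes on $\{\xi\ne0:\xi_1+\dots+\xi_N=0\}$, then \eqref{main} holds with $H^1$ in place of $L^1$.
\end{enumerate}
\end{thm}

The main new tool is Proposition \ref{factor}. It bounds a single-scale operator pointwise by a product of $N$ functions, each depending on only one input. Its extreme cases follow from Plancherel's theorem in one variable and H\"older's inequality in the others, as in \cite{MT-TMJ,MST}. We pass between them by complex interpolation on the disc, in the manner of \cite{CCRSW}, but at each point separately, so that the product structure survives. Pointwise product bounds for atoms were used in \cite{GMNT}, and a related splitting of multipliers into rows and columns in \cite{GHH,Sl2}. The scales are summed in the sequence spaces of Frazier-Jawerth \cite{FJ}; their use for $p_k=\infty$ follows Park \cite{Park-eq}. In the counterexamples, the device of placing different spatial scales at different frequencies comes from Slav\'ikov\'a \cite{Sl1}.

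Section \ref{sec2} collects notation and four auxiliary lemmas, which are proved in the Appendix. Section \ref{sec3} deals with the norms $W^{\bs}_{\br}$ and the factorization. Theorem \ref{thm1} is proved in Section \ref{sec4}, and Theorem \ref{thm2} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Implicit constants may depend on $n$, $N$, the exponents, and fixed auxiliary functions. We write $t_+=\max\{t,0\}$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The torus $\T=\R/2\pi\Z$ has measure one, and $\widehat a(\xi)=\sum_\mu a(\mu)e^{-i\mu\cdot\xi}$ for a sequence $a$ on $\Z^n$. The inequalities of H\"older and Young for mixed norms \cite{BP} are used freely.

Fix an even $\varphi\in C_c^\infty(\R^n)$, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Put $S_j=\varphi(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$. We denote by $f^*$ the grand maximal function, so that $\|f^*\|_{L^p}\lesssim\|f\|_{H^p}$ for $0<p\le\infty$ (\cite[Chapter III]{Stein}). With $\calM$ the Hardy-Littlewood maximal operator, $\calM_tf=(\calM|f|^t)^{1/t}$ is bounded on $L^p(\ell^q)$ for $t<p,q<\infty$ by the Fefferman-Stein inequality.

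Let $Q_{j,\mu}=2^{-j}(\mu+[0,1)^n)$. For a family $c=\{c_j(\mu)\}_{j\in\Z,\mu\in\Z^n}$ we write $c_Q=c_j(\mu)$ when $Q=Q_{j,\mu}$, and define
\[
\|c\|_{p,q}=\Big\|\Big(\sum_Q|c_Q|^q\one_Q\Big)^{1/q}\Big\|_{L^p}\ \ (p<\infty),
\qquad
\|c\|_{\infty,q}=\sup_{Q_0}\Big(\sum_{Q\subset Q_0}\frac{|Q|}{|Q_0|}|c_Q|^q\Big)^{1/q}.
\]
The cubes here are dyadic, and the sums are replaced by suprema when $q=\infty$. We need three facts from \cite[Sections 2, 3, and 5]{FJ}.

First, for fixed $0<\eta<1$ and all $0<p,q\le\infty$, the quantity $\|c\|_{p,q}$ is comparable to the infimum of $\|(\sum_Q|c_Q|^q\one_{E_Q})^{1/q}\|_{L^p}$ over all choices of $E_Q\subset Q$ with $|E_Q|>\eta|Q|$. Taking $\eta=1-1/(2N)$ and intersecting the sets, we get
\begin{equation}\label{holder}
\Big\|\prod_{k=1}^Ng_k\Big\|_{p,q}\lesssim\prod_{k=1}^N\|g_k\|_{p_k,q_k}
\qquad\text{if }\ \frac1p=\sum_k\frac1{p_k},\quad\frac1q\le\sum_k\frac1{q_k}.
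\end{equation}

Second, the family $\{\sup_{Q_{j,\mu}}|\Delta_jf|\}$ has $(p,2)$-norm $\lesssim\|f\|_{H^p}$, with $BMO$ in place of $H^p$ when $p=\infty$. Comparing a cube with its $h$th ancestor, we deduce, with the same convention,
\begin{equation}\label{analysis}
\big\|\{\Delta_{j-h}f(2^{-j}\mu)\}\big\|_{p,2}\lesssim(1+h)\|f\|_{H^p},\qquad h\ge0.
\end{equation}
The factor $1+h$ arises only for $p=\infty$, from the $h$ generations whose ancestors are larger than $Q_0$.

Third, if $\widehat\phi\in C_c^\infty(\R^n\setminus\{0\})$, then, again with $BMO$ for $p=\infty$,
\begin{equation}\label{synthesis}
\Big\|\sum_{j,\mu}c_j(\mu)\phi(2^j\cdot-\mu)\Big\|_{H^p}\lesssim\|c\|_{p,2}.
\end{equation}

The next two lemmas serve in the proof of sufficiency. An \emph{$R$-block} is a cube $B=R(\lambda+[0,1)^n)$ with $\lambda\in\Z^n$, and $\ell^t(B)$ means $\ell^t(B\cap\Z^n)$.

\begin{lem}\label{block}
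Let $0<p\le\infty$ and $0<t<\min\{p,2\}$, and let either $\delta=0$ or $0<\delta<\min\{1/p,1/2\}$. Let $R=2^\nu$, $\nu\in\N_0$. If $\|g_j\|_{\ell^{1/\delta}(B)}\le\|b_j\|_{\ell^t(7B)}$ for all $j\in\Z$ and all $R$-blocks $B$, then
\[
\|g\|_{p,2}\lesssim(1+\nu)R^{n(1/t-\delta)}\|b\|_{p,2}.
\]
\end{lem}

\begin{lem}\label{sampling}
Let $\{u_j\}$ be a finite family with $\widehat{u_j}\in L^1$ supported in $\{|\zeta|\le2^j\}$, and put $c_j(\mu)=u_j(2^{-j}\mu)$. Then $\|\sum u_j\|_{L^p}\lesssim\|c\|_{p,1}$. If also $\widehat{u_j}=0$ on $\{|\zeta|<\eta2^j\}$ for a fixed $\eta>0$, then $\|\sum u_j\|_{H^p}\lesssim\|c\|_{p,2}$. Both left-hand sides are $BMO$-norms when $p=\infty$.
\end{lem}

The last two lemmas serve in the proof of necessity. Fix $\beta\in C_c^\infty(\{1<|x|<2\})$ with $0\le\beta\le1$ and $\beta=1$ on some ball.

\begin{lem}\label{chirp}
For $1/R\le\epsilon\le1$ and $\omega\in\R^n$, the sequence $b(\mu)=\beta(\mu/R)e^{i(\epsilon|\mu|^2/R+\omega\cdot\mu)}$ satisfies
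\[
|\widehat b(\xi)|\lesssim(R/\epsilon)^{n/2}\sum_{\lambda\in\Z^n}\big(1+|\xi-\omega+2\pi\lambda|/\epsilon\big)^{-n-1}.
\]
\end{lem}

\begin{lem}\label{weyl}
Let $\Gamma$ be a subgroup of $\Z^{d'}$ of rank $d\ge1$, and put $e(y)=\exp(i\pi\sqrt2\,|y|^2)$. Then
\[
\Big|\sum_{y\in\Gamma}\chi(y/R)e(y)e^{iy\cdot\xi}\Big|\lesssim R^{d/2}
\]
uniformly for $R\ge1$, $\xi\in\R^{d'}$, and $\chi$ in a bounded subset of $C_c^\infty(\R^{d'})$.
\end{lem}

\section{Basic properties of $W^{\bs}_{\br}$-norms}\label{sec3}

Put $w(y)=\prod_k\langle y_k\rangle^{s_k}$, so that $\|F\|_{W^{\bs}_{\br}}=\|w(D)F\|_{L^{\br}}$. The following lemma allows us to move between $\R^{nN}$ and $\T^{nN}$. In it, $U$ runs over the unit lattice cubes of $\R^{nN}$.

\begin{lem}\label{local}
Fix $\Theta\in C_c^\infty(\R^{nN})$ and $t>0$. Then, for $F\in L^\infty(\R^{nN})$,
\[
\sum_U\big\|\one_Uw(D)[\Theta\,F(t\,\cdot)]\big\|_{L^{\br}}\lesssim\sup_U\|\one_Uw(D)F\|_{L^{\br}}.
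\]
\end{lem}

\begin{proof}
Write $\|G\|_*=\sup_U\|\one_UG\|_{L^{\br}}$. Convolution with a finite measure is bounded for this norm. Suppose that a function $b$ on $\R^n$ and a constant $b_0$ satisfy $|\partial^\alpha(b-b_0)(y)|\le C_0\langle y\rangle^{-1-|\alpha|}$ for $|\alpha|\le n+1$. A dyadic decomposition shows that $b$ is the Fourier transform of a measure of norm $\lesssim|b_0|+C_0$. This applies to
\[
\langle ty\rangle^s/\langle y\rangle^s,\qquad
(\partial^\gamma\langle y\rangle^s)/\langle y\rangle^s,\qquad
\langle y+\eta\rangle^s/\langle y\rangle^s .
\]
For the last function, the mean value theorem and Peetre's inequality allow $b_0=1$ and $C_0\lesssim\langle\eta\rangle^C$. Taking tensor products, we find that
\[
\|w(tD)F\|_*,\qquad \|(\partial^\gamma w)(D)F\|_*,\qquad \langle\eta\rangle^{-CN}\|w(D+\eta)F\|_*
\]
are all $\lesssim\|w(D)F\|_*$.

The first bound reduces the lemma to $t=1$. The third bound and the identity
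\[
w(D)[\Theta F](\xi)=(2\pi)^{-nN}\int\widehat\Theta(\eta)e^{i\eta\cdot\xi}\,w(D+\eta)F(\xi)\,d\eta
\]
give $\|w(D)[\Theta F]\|_*\lesssim\|w(D)F\|_*$. Finally, $\xi^\alpha w(D)[\Theta F]$ is a linear combination of the functions $(\partial^\gamma w)(D)[\xi^{\alpha-\gamma}\Theta F]$, $\gamma\le\alpha$. Hence $\|\xi^\alpha w(D)[\Theta F]\|_*\lesssim\|w(D)F\|_*$ for every $\alpha$, and we can sum over $U$.
\end{proof}

Let $\psi_0=\varphi$ and $\psi_\nu=\varphi(2^{-\nu}\cdot)-\varphi(2^{1-\nu}\cdot)$ for $\nu\ge1$. For a function $P$ on $\T^{nN}$ and $\bn\in\N_0^N$, put
\[
P_{\bn}=\psi_{\nu_1}(D_{\xi_1})\cdots\psi_{\nu_N}(D_{\xi_N})P,\qquad R_k=2^{\nu_k}.
\]
The kernel of $\langle D\rangle^{-s_k}\psi_{\nu_k}(D)$ has $L^q(\T^n)$-norm $\lesssim R_k^{n/q'-s_k}$. So Young's and H\"older's inequalities on the torus give, for every $\tr\in[1,\infty]^N$,
\begin{equation}\label{bernstein}
\|P_{\bn}\|_{L^{\tr}}\lesssim\|w(D)P\|_{L^{\br}}\prod_{k=1}^NR_k^{n(1/r_k-1/\widetilde r_k)_+-s_k}.
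\end{equation}
In particular, if $w(D)P\in L^{\br}$ and $s_k>n/r_k$ for all $k$, then $P=\sum P_{\bn}$ with uniform convergence, and $P$ is continuous.

For continuous $P$ and summable sequences $a_k$ on $\Z^n$, define
\[
\tau_P(a_1,\dots,a_N)(\mu)=\int_{\T^{nN}}P(\xi)\prod_{k=1}^Ne^{i\mu\cdot\xi_k}\widehat{a_k}(\xi_k)\,d\xi,\qquad\mu\in\Z^n.
\]
If $P=\sum_yK(y)e^{-iy\cdot\xi}$ is a trigonometric polynomial, this equals $\sum_yK(y)\prod_ka_k(\mu-y_k)$, which makes sense for arbitrary sequences.

\begin{prop}\label{factor}
Let $\delta_k\ge0$, $d_0=0$, and $d_k=\delta_1+\dots+\delta_k$, and assume $d_N<1/2$. Let $d_{k-1}\le\kappa_k\le1/2$, and put $\rho_k=1/\widetilde r_k=1-\delta_k-\kappa_k$. Let $P$ be continuous on $\T^{nN}$. Then with each $k$ and each finitely supported sequence $a$ one can associate a sequence $G_k[a]\ge0$, depending only on $P$, $k$, $a$, and the exponents, such that
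\begin{equation}\label{Gbounds}
\|G_k[a]\|_{\ell^{1/\delta_k}}\le\|\widehat a\|_{L^{1/\kappa_k}},\qquad
\|G_k[a]\|_{\ell^\infty}\le\|\widehat a\|_{L^{1/(1-\rho_k)}},
\end{equation}
and such that, for all finitely supported $a_1,\dots,a_N$ and all $\mu\in\Z^n$,
\begin{equation}\label{product}
|\tau_P(a_1,\dots,a_N)(\mu)|\le2\|P\|_{L^{\tr}}\prod_{k=1}^NG_k[a_k](\mu).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $P$ and the $a_k$ are nonzero. Note that $0<\rho_k\le1$. Put $A_N=|P|+\|P\|_{L^{\tr}}$ and $A_{k-1}=\|A_k\|_{L^{\widetilde r_k}_{\xi_k}}$. Then $A_0\le2\|P\|_{L^{\tr}}$, and we normalize $P$ so that $A_0=1$. The function $B_k=(A_k/A_{k-1})^{\widetilde r_k}$ depends only on $\xi_1,\dots,\xi_k$ and is bounded above and away from zero. Moreover,
\[
\int B_k\,d\xi_k=1,\qquad A_N=\prod_kB_k^{\rho_k}.
\]

Divide the unit circle, with normalized measure $d\sigma$, into arcs $E_0,E_1,\dots,E_N$ of measures $1-2d_N,2\delta_1,\dots,2\delta_N$. Define step functions on the circle by
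\[
\kappa_k^*=\begin{cases}1/2&\text{on }E_1\cup\dots\cup E_{k-1},\\
(\kappa_k-d_{k-1})/(1-2d_{k-1})&\text{elsewhere},\end{cases}
\qquad
\rho_k^*=1-\kappa_k^*-\tfrac12\one_{E_k}.
\]
We have $0\le\kappa_k^*\le1/2$ and $0\le\rho_k^*\le1$, and the means are $\kappa_k$ and $\rho_k$. For such a step function $\theta$, let $\theta[z]$ be the holomorphic function on the disc whose real part is the Poisson integral of $\theta$ and for which $\theta[0]$ is real. It extends continuously to the interior of each arc.

Let $I\subset\{1,\dots,N\}$. Put $\theta_k=1-\rho_k^*$ for $k\in I$ and $\theta_k=\kappa_k^*$ for $k\notin I$, and define
\[
P^z=\frac P{A_N}\prod_kB_k^{\rho_k^*[z]},\qquad
n_k=\|\widehat{a_k}\|_{L^{1/\theta_k[0]}},\qquad
h_k^z=\widehat{a_k}\Big(\frac{|\widehat{a_k}|}{n_k}\Big)^{\theta_k[z]/\theta_k[0]-1}.
\]
Here $h_k^z=0$ where $\widehat{a_k}=0$, and $h_k^z=\widehat{a_k}$ if $\theta_k[0]=0$. For $z$ interior to an arc,
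\begin{equation}\label{boundary}
\|P^z\|_{L^{(1/\rho_1^*(z),\dots,1/\rho_N^*(z))}}\le1,\qquad\|h_k^z\|_{L^{1/\theta_k(z)}}\le n_k.
\end{equation}
For fixed $\mu$, the function $F(z)=\int P^z\prod_ke^{i\mu\cdot\xi_k}h_k^z\,d\xi$ is bounded and holomorphic, and $F(0)=\tau_P(a_1,\dots,a_N)(\mu)$.

On $E_0$, and on $E_l$ with $l\in I$, we have $\theta_k+\rho_k^*=1$ for all $k$. H\"older's inequality gives $|F|\le\prod n_k$ there. On $E_l$ with $l\ge1$ and $l\notin I$, the same relation holds for $k\ne l$. Hence $|F(z)|\le V_l(z,\mu)\prod_kn_k$, where $V_l(z,\mu)$ is the mixed norm of
\[
\frac1{n_l}\int_{\T^n}P^z(\xi)h_l^z(\xi_l)e^{i\mu\cdot\xi_l}\,d\xi_l
\]
in the variables $\xi_k$, $k\ne l$, taken in their original order with exponents $1/\rho_k^*(z)$. On $E_l$, these exponents equal $2$ for $k>l$ and are at most $2$ for $k<l$. Therefore Minkowski's inequality moves the $\ell^2_\mu$-norm inside the norms in $\xi_1,\dots,\xi_{l-1}$. We then apply Parseval's identity in $\xi_l$, and H\"older's inequality with $\rho_l^*+\kappa_l^*=1/2$. By \eqref{boundary}, the result is
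\begin{equation}\label{Vl}
\sum_\mu V_l(z,\mu)^2\le1,\qquad z\in E_l.
\end{equation}

Note that $V_l$ depends neither on $I$ nor on the sequences $a_k$ with $k\ne l$. Put
\[
G_l'[a_l](\mu)=\|\widehat{a_l}\|_{L^{1/\kappa_l}}\Big(\frac1{2\delta_l}\int_{E_l}V_l(z,\mu)^2\,d\sigma(z)\Big)^{\delta_l},
\]
where the second factor is $1$ if $\delta_l=0$. By \eqref{Vl}, $\|G_l'[a_l]\|_{\ell^{1/\delta_l}}\le\|\widehat{a_l}\|_{L^{1/\kappa_l}}$. The inequality $\log|F(0)|\le\int\log|F|\,d\sigma$, followed by Jensen's inequality on each arc, yields
\[
|F(0)|\le\prod_{k\in I}\|\widehat{a_k}\|_{L^{1/(1-\rho_k)}}\prod_{k\notin I}G_k'[a_k](\mu).
\]
This holds for every $I$. So $G_k[a]=\min\{G_k'[a],\|\widehat a\|_{L^{1/(1-\rho_k)}}\}$ satisfies \eqref{Gbounds} and \eqref{product}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Throughout this section, $v_k=1/\min\{p_k,2\}$.

\subsection{Sufficiency of \eqref{A} and \eqref{B}}\label{suff}

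We normalize $\sup_j\|m_j\|_{W^{\bs}_{\br}}=1$.

\medskip
\emph{Step 1: the exponents.}
Choose $\epsilon>0$ so small that \eqref{A} and \eqref{B} remain true when each $s_k$ is replaced by $n\sigma_k$, where $\sigma_k=s_k/n-2\epsilon$. Put $\delta_k=(v_k-\sigma_k)_+$. Condition \eqref{B} for $J=\{k:\delta_k>0\}$ gives $d_N<1/2$. Together with \eqref{A}, this shows that either $\delta_k=0$ or $\delta_k<\min\{1/p_k,1/2\}$.

Let $\kappa_k$ be the point of $[d_{k-1},1/2]$ nearest to $1-\delta_k-1/r_k$, and let $\rho_k$ and $\widetilde r_k$ be as in Proposition \ref{factor}. We claim that
\begin{equation}\label{cost}
(1/r_k-\rho_k)_++\max\{\rho_k,\,1/p_k-\delta_k\}\le\sigma_k.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\rho_k=1/r_k$, then \eqref{cost} follows from \eqref{A} and $v_k-\delta_k\le\sigma_k$.
\item If $\rho_k>1/r_k$, then $\kappa_k=1/2$, and the left-hand side equals $v_k-\delta_k$.
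\item If $\rho_k<1/r_k$, then $\kappa_k=d_{k-1}$, and the left-hand side equals $\max\{1/r_k,\,1/p_k+d_{k-1}-1/r_k'\}$. This is less than $\sigma_k$ by \eqref{A} and by \eqref{B} for $J=\{k\}\cup\{l<k:\delta_l>0\}$.
\end{itemize}
Define $t_k$ by $1/t_k=\max\{1-\kappa_k,1/p_k\}+\epsilon$. Then $t_k<\min\{p_k,2\}$ and $\rho_k\le1/t_k-\delta_k$, and \eqref{cost} becomes
\begin{equation}\label{cost2}
(1/r_k-\rho_k)_++1/t_k-\delta_k\le s_k/n-\epsilon.
\end{equation}

\medskip
\emph{Step 2: reduction to sequences.}
As in \cite{CM}, we expand the dyadic pieces of $m$ in Fourier series. Fix an integer $j_0$ with $2^{j_0}\ge32N$, and put $m^{(j)}(\xi)=m(\xi)\Psi(2^{j_0-j}\xi)$. Let $P_j$ be the $2\pi$-periodization of $m^{(j)}(2^j\xi)=m_{j-j_0}(2^{j_0}\xi)$. By Lemma \ref{local}, $\|w(D)P_j\|_{L^{\br}(\T^{nN})}\lesssim1$. We write $P_{j,\bn}=(P_j)_{\bn}$.

The sums $\sum_{|j|\le j_1}T_{m^{(j)}}(f_1,\dots,f_N)$ converge uniformly to $T_m(f_1,\dots,f_N)$ as $j_1\to\infty$. It is therefore enough to bound them independently of $j_1$. Put $L_j=S_{j-2j_0}$ and $H_j=S_{j-j_0+1}-L_j$. Then $T_{m^{(j)}}(f_1,\dots,f_N)$ is the sum, over $I\subset\{1,\dots,N\}$, of
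\[
u_j=T_{m^{(j)}}(F_{1,j},\dots,F_{N,j}),\qquad
F_{k,j}=\begin{cases}H_jf_k,&k\in I,\\L_jf_k,&k\notin I.\end{cases}
\]
On $\supp m^{(j)}$ we have $2^{j-j_0-1}\le|\xi|\le2^{j-j_0+1}$, while the frequencies of the $L_jf_k$ satisfy $\sum_{k\notin I}|\xi_k|\le2^{j-j_0-4}$. Consequently $u_j=0$ if $I=\emptyset$, and $\supp\widehat{u_j}\subset\{|\zeta|\le2^j\}$ for every $I$. If $|I|=1$, then moreover $|\zeta|\ge2^{j-j_0-2}$ on $\supp\widehat{u_j}$.

Fix $I\ne\emptyset$. Let $q=2$ if $|I|=1$, and $q=1$ if $|I|\ge2$. Put $a_{k,j}(\mu)=F_{k,j}(2^{-j}\mu)$. Since $\widehat{F_{k,j}}$ is supported in $\{|\xi_k|\le2^j\}$, Poisson's formula gives
\begin{equation}\label{discrete}
u_j(2^{-j}\mu)=\tau_{P_j}(a_{1,j},\dots,a_{N,j})(\mu)=\sum_{\bn}c^{\bn}_j(\mu),
\end{equation}
where $c^{\bn}_j=\tau_{P_{j,\bn}}(a_{1,j},\dots,a_{N,j})$. We shall prove
\begin{equation}\label{goal}
\|c^{\bn}\|_{p,q}\lesssim\prod_{k=1}^N(1+\nu_k)^CR_k^{-n\epsilon}\|f_k\|_{H^{p_k}}.
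\end{equation}
As $\|\cdot\|_{p,q}^{\min\{1,p\}}$ is subadditive, we can sum this over $\bn$. Lemma \ref{sampling} then gives \eqref{main}, since the $H^p$-norm dominates the $L^p$-norm.

\medskip
\emph{Step 3: proof of \eqref{goal}.}
We have
\[
H_j=\sum_{h=j_0-1}^{2j_0-1}\Delta_{j-h},\qquad
L_j=S_{j-2j_0-\nu_k}+\sum_{h=2j_0}^{2j_0+\nu_k-1}\Delta_{j-h}.
\]
At the cost of a power of $\prod(1+\nu_k)$, we may thus assume that each $k$ is of one of two kinds:
\begin{enumerate}
\item[(i)] $F_{k,j}=\Delta_{j-h}f_k$ for all $j$, with a fixed $0\le h\le2j_0+\nu_k$;
\item[(ii)] $F_{k,j}=S_{j-2j_0-\nu_k}f_k$ for all $j$.
\end{enumerate}
Every $k\in I$ is of kind (i).

Take $\chi\in C_c^\infty((-3,4)^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,3]^n$. For an $R_k$-block $B=R_k(\lambda+[0,1)^n)$, put $\chi_B(x)=\chi(x/R_k-\lambda)$; this function is supported in $7B$. The Fourier coefficients of $P_{j,\bn}$ vanish unless $|y_k|\le2R_k$ for all $k$. So, for $\mu\in B$, the value $c^{\bn}_j(\mu)$ is unchanged when $a_{k,j}$ is replaced by $\chi_Ba_{k,j}$. Apply Proposition \ref{factor} to $P_{j,\bn}$, and define
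\[
g_{k,j}(\mu)=G_k[\chi_Ba_{k,j}](\mu),\qquad B\text{ the $R_k$-block containing }\mu.
\]
By \eqref{product} and \eqref{bernstein},
\begin{equation}\label{pointwise}
|c^{\bn}_j(\mu)|\lesssim\prod_{k=1}^NR_k^{n(1/r_k-\rho_k)_+-s_k}g_{k,j}(\mu).
\end{equation}

Let $k$ be of kind (i). The first inequality in \eqref{Gbounds} and the Hausdorff-Young inequality give
\[
\|g_{k,j}\|_{\ell^{1/\delta_k}(B)}\le\|\chi_Ba_{k,j}\|_{\ell^{1/(1-\kappa_k)}}\le\|a_{k,j}\|_{\ell^{t_k}(7B)}.
\]
Hence, by Lemma \ref{block} and \eqref{analysis},
\begin{equation}\label{kind1}
\|g_k\|_{p_k,2}\lesssim(1+\nu_k)^2R_k^{n(1/t_k-\delta_k)}\|f_k\|_{H^{p_k}}.
\end{equation}

Let $k$ be of kind (ii). The derivatives of order $\alpha$ of $\chi_B(x)F_{k,j}(2^{-j}x)$ are $O(R_k^{-|\alpha|}\inf_{2^{-j}B}f_k^*)$. By Poisson's formula,
\[
|\widehat{\chi_Ba_{k,j}}(\xi)|\lesssim R_k^n(1+R_k|\xi|)^{-n-1}\inf_{2^{-j}B}f_k^*,\qquad\xi\in[-\pi,\pi]^n.
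\]
The second inequality in \eqref{Gbounds} now gives $g_{k,j}(\mu)\lesssim R_k^{n\rho_k}\inf_{Q_{j,\mu}}f_k^*$. Therefore
\begin{equation}\label{kind2}
\|g_k\|_{p_k,\infty}\lesssim R_k^{n(1/t_k-\delta_k)}\|f_k\|_{H^{p_k}}.
\end{equation}

At least $|I|\ge2/q$ indices are of kind (i), so \eqref{holder} applies to \eqref{pointwise}. Combining \eqref{kind1}, \eqref{kind2}, and \eqref{cost2}, we obtain \eqref{goal}.

\subsection{Necessity of \eqref{A} and \eqref{B}}

Assume that \eqref{main} holds.

\medskip
\emph{Step 1: transference.}
Choose $\widehat\phi\in C_c^\infty$ supported in an open half-space bounded by a coordinate hyperplane, with $\sum_\lambda\widehat\phi(\xi+2\pi\lambda)=1$. Then $\phi(0)=1$, and $\phi$ vanishes on $\Z^n\setminus\{0\}$. Take $\Theta\in C_c^\infty(\R^{nN}\setminus\{0\})$ equal to $1$ on $(\supp\widehat\phi)^N$. For a trigonometric polynomial $P$ and finitely supported $a_k$, put
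\[
m=\Theta P,\qquad f_k=\sum_\mu a_k(\mu)\phi(\cdot-\mu),\qquad u=T_m(f_1,\dots,f_N).
\]
Then $\|f_k\|_{H^{p_k}}\lesssim\|a_k\|_{\ell^{p_k}}$, and Lemma \ref{local} gives $\sup_j\|m_j\|_{W^{\bs}_{\br}}\lesssim\|w(D)P\|_{L^{\br}(\T^{nN})}$.

The restriction of $u$ to $\Z^n$ is $\tau_P(a_1,\dots,a_N)$, and $\widehat u$ is supported in a fixed compact subset of $\R^n\setminus\{0\}$. Hence $\|u\|_{\ell^p(\Z^n)}\lesssim\|u\|_{L^p}$ by the Plancherel-P\'olya inequality \cite[Section 1.3.3]{Triebel}, and also $\|u\|_{L^\infty}\lesssim\|u\|_{BMO}$. Thus \eqref{main} implies its discrete analogue.

Now let $P$ depend only on $(\xi_k)_{k\in J}$. The sequences $a_k$ with $k\notin J$ then enter as pointwise factors, and the converse of H\"older's inequality gives
\begin{equation}\label{DJ}
\|\tau_P((a_k)_{k\in J})\|_{\ell^{p_J}}\lesssim\|w(D)P\|_{L^{\br}}\prod_{k\in J}\|a_k\|_{\ell^{p_k}},
\qquad\frac1{p_J}=\sum_{k\in J}\frac1{p_k}.
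\end{equation}
In \eqref{DJ} and below, $w$, $\tau_P$, and $L^{\br}$ involve only the variables indexed by $J$. We put
\[
l=\max J,\qquad J_1=\{k\in J:p_k<2\},\qquad J_2=J\setminus J_1.
\]

\medskip
\emph{Step 2: the main example.}
We show that \eqref{DJ} implies \eqref{B} for the set $J$ in each of the following cases:
\begin{enumerate}
\item[(a)] $r_l\ge2$ and $J_1\ne\emptyset$;
\item[(b)] $r_l<2$, $l\in J_1$, and $J_2\ne\emptyset$;
\item[(c)] $r_l<2$, $J_2=\emptyset$, and $p_J<1$.
\end{enumerate}

Let $L$ be a large integer, $M=L^n$, and $R_\alpha=2^\alpha L$ for $\alpha=1,\dots,M$. Let $\omega_1,\dots,\omega_M$ enumerate $(2\pi/L)\{0,\dots,L-1\}^n$. Denote by $b^0_\alpha$, $b^1_\alpha$, $b^2_\alpha$ the sequences of Lemma \ref{chirp} with $R=R_\alpha$ and
\[
(\epsilon,\omega)=(1/R_\alpha,0),\quad(1,0),\quad(1/L,\omega_\alpha),
\]
respectively. All three have modulus $\beta(\cdot/R_\alpha)$, so sequences with different $\alpha$ have disjoint supports. By Lemma \ref{chirp},
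\begin{equation}\label{three}
\|\widehat{b^0_\alpha}\|_{L^{r_l}}\lesssim R_\alpha^{n/r_l'},\qquad
|\widehat{b^1_\alpha}|\lesssim R_\alpha^{n/2},\qquad
\sum_{\alpha=1}^MR_\alpha^{-n/2}|\widehat{b^2_\alpha}|\lesssim M^{1/2}.
\end{equation}

In case (a), take $\gamma_\alpha=b^2_\alpha$; in cases (b) and (c), take $\gamma_\alpha=b^0_\alpha$. For $k\in J_2$ take $a_{k,\alpha}=b^1_\alpha$, except that in case (b) we take $a_{k,\alpha}=b^2_\alpha$ for one fixed $k\in J_2$. With $\theta=\min\{1/2,1/r_l'\}$, define $P$ by
\[
w(D)P(\xi)=\sum_{\alpha=1}^MR_\alpha^{-n\theta}\,\widehat{\gamma_\alpha}\Big(\sum_{k\in J}\xi_k\Big)
\prod_{k\in J_2}R_\alpha^{-n/2}\,\overline{\widehat{a_{k,\alpha}}(\xi_k)}.
\]
In case (a), \eqref{three} bounds this function by $CM^{1/2}$. In cases (b) and (c), the innermost variable $\xi_l$ occurs only in $\widehat{\gamma_\alpha}$, and we take the $L^{r_l}_{\xi_l}$-norm first, term by term. We find
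\begin{equation}\label{upper}
\|w(D)P\|_{L^{\br}}\lesssim M^{1/2}\ \text{ in cases (a) and (b)},\qquad
\|w(D)P\|_{L^{\br}}\lesssim M\ \text{ in case (c)}.
\end{equation}

Take $a_k=\one_{\{0\}}$ for $k\in J_1$. For $k\in J_2$ take $a_k=\sum_\alpha R_\alpha^{-n/p_k}a_{k,\alpha}$, so that $\|a_k\|_{\ell^{p_k}}\lesssim M^{1/p_k}$. Since $J_1\ne\emptyset$, for $\mu\in\supp\gamma_\alpha$ we have
\[
\tau_P((a_k))(\mu)=R_\alpha^{-n\theta}\gamma_\alpha(\mu)\prod_{k\in J_1}\langle\mu\rangle^{-s_k}
\prod_{k\in J_2}\Big(R_\alpha^{-n/2-n/p_k}\sum_{z\in\Z^n}\langle\mu-z\rangle^{-s_k}\beta(z/R_\alpha)^2\Big).
\]
The sum over $z$ is $\gtrsim R_\alpha^{n-s_k}$. Hence
\[
|\tau_P((a_k))(\mu)|\gtrsim\beta(\mu/R_\alpha)R_\alpha^{-n/p_J}\,R_\alpha^{\sum_{k\in J}(nv_k-s_k)-n\theta}.
\]
If \eqref{B} fails for $J$, the last factor is at least $1$, and so $\|\tau_P((a_k))\|_{\ell^{p_J}}\gtrsim M^{1/p_J}$. Then \eqref{DJ} yields
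\[
M^{\sum_{k\in J_1}1/p_k}\lesssim\|w(D)P\|_{L^{\br}}.
\]
The exponent on the left exceeds $1/2$ in cases (a) and (b), and exceeds $1$ in case (c). This contradicts \eqref{upper} as $L\to\infty$.

\medskip
\emph{Step 3: condition \eqref{A}.}
It suffices to prove the following three assertions.

First, $s_k>n/r_k$ if $r_k<\infty$. Indeed, \eqref{DJ} with $J=\{k\}$, tested on indicator functions of large cubes, gives $|P(0)|\lesssim\|\langle D\rangle^{s_k}P\|_{L^{r_k}}$. Hence the periodic Bessel kernel $\sum_y\langle y\rangle^{-s}e^{iy\cdot\xi}$ belongs to $L^{r_k'}$ for $s=s_k$, and therefore for all $s\ge s_k$. For $s=n/r_k$, this kernel is comparable near the origin to $|\xi|^{-n/r_k'}$, or to $\log(1/|\xi|)$ if $r_k=1$. So it is not in $L^{r_k'}$, and $s_k>n/r_k$.

Second, $s_k>n/2-n/p_k$ if $p_k>2$. A convolution operator has the same norm on $\ell^{p_k}$ and on $\ell^{p_k'}$. Thus \eqref{DJ} for $J=\{k\}$ remains true with $(p_k,r_k)$ replaced by $(p_k',\infty)$. Case (a) then gives $n/p_k'-s_k<n/2$.

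Third, $s_k>0$ if $p_k<\infty$. Suppose that $s_k\le0$. Fix an index $k_1\ne k$, a unit vector $\omega$, and points $z_1,\dots,z_M\in\R^n$, and put
\[
m(\xi)=\sum_{j=1}^Me^{-iz_j\cdot\xi_k}\varphi\big(16(2^{-j}\xi_{k_1}-\omega)\big)\prod_{k'\ne k_1}\varphi(2^{-j}\xi_{k'}).
\]
Each $m_j$ is a sum of boundedly many terms $\Theta(\xi)e^{-iz\cdot\xi_k}$, with $\Theta$ from a fixed finite subset of $C_c^\infty$. As $|w(D)e^{-iz\cdot\xi_k}|=\langle z\rangle^{s_k}\le1$, Lemma \ref{local} gives $\sup_j\|m_j\|_{W^{\bs}_{\br}}\lesssim1$, uniformly in $M$ and the $z_j$. Now let $0\ne\widehat\phi\in C_c^\infty(\{1/32<|\xi|<1/16\})$, and take
\[
f_k=\phi,\qquad f_{k_1}(x)=\sum_{j=1}^Me^{i2^j\omega\cdot x}\phi(x-z_j),\qquad
f_{k'}(x)=\sum_{j=1}^M\phi(x-z_j)\quad(k'\ne k,k_1).
\]
Then
\[
T_m(f_1,\dots,f_N)(x)=\sum_{j=1}^Me^{i2^j\omega\cdot x}\phi(x-z_j)^2\prod_{k'\ne k,k_1}f_{k'}(x).
\]
If the $z_j$ are far enough apart, this function has $L^p$-norm $\gtrsim M^{1/p}$, and $\|f_{k'}\|_{H^{p_{k'}}}\lesssim M^{1/p_{k'}}$ for every $k'\ne k$. (For $p_{k'}\le1$, use $p_{k'}$-subadditivity: each summand has its spectrum in a dyadic annulus, so its $H^{p_{k'}}$-norm is comparable to its $L^{p_{k'}}$-norm.) Thus \eqref{main} gives $M^{1/p_k}\lesssim1$, which is impossible.

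\medskip
\emph{Step 4: condition \eqref{B}.}
We use induction on $|J|$. If $J=\{l\}$, then \eqref{B} follows from \eqref{A} when $r_l<2$ and $p_l\ge1$, and also when $r_l,p_l\ge2$. The other possibilities fall under (a) or (c).

Let $|J|\ge2$. If $r_l<2$ and $l\in J_1$, then (b) or (c) applies. If $r_l<2$ and $l\in J_2$, we use the induction hypothesis for $J\setminus\{l\}$ and the inequality $s_l>n/r_l$. They show that the left-hand side of \eqref{B} is less than $n/2+(n/2-n/r_l)=n/r_l'$. If $r_l\ge2$ and $J_1\ne\emptyset$, then (a) applies.

There remains the case $r_l\ge2$, $J_1=\emptyset$. Here we have to prove $s>d/2$, where $s=\sum_{k\in J}s_k$ and $d=n(|J|-1)$. Let
\[
\Gamma=\Big\{(y_k)_{k\in J}\in(\Z^n)^J:\sum_{k\in J}y_k=0\Big\},
\]
a group of rank $d$, and let $e$ be as in Lemma \ref{weyl}. For $y\in\Gamma$ we have $\prod_{k\in J}e(\mu-y_k)=e(\mu)^{|J|}e(y)$. Apply \eqref{DJ} with $a_k(\mu)=e(\mu)\one_{\{|\mu|\le L\}}$, and let $L\to\infty$. We obtain
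\begin{equation}\label{functional}
\Big|\sum_{y\in\Gamma}K(y)e(y)\Big|\lesssim\|w(D)P\|_{L^\infty},\qquad P=\sum_yK(y)e^{-iy\cdot\xi},
\end{equation}
for every finitely supported $K$ with support in $\Gamma$. Restricting a general $K$ to $\Gamma$ amounts to averaging $P((\xi_k+\eta)_{k\in J})$ over $\eta\in\T^n$, which does not increase the right-hand side. So \eqref{functional} holds for all trigonometric polynomials. By the Riesz representation theorem, $\sum_{y\in\Gamma}w(y)^{-1}e(y)e^{iy\cdot\xi}$ is the Fourier series of a finite measure $\Lambda$.

Take $\chi\in C_c^\infty((\R^n\setminus\{0\})^J)$ not vanishing identically on the subspace $\sum y_k=0$; this is possible because $|J|\ge2$. For $R=1,2,\dots$, put
\[
U_R=R^{s-d/2}\chi(D/R)\Lambda=R^{-d/2}\sum_{y\in\Gamma}\chi_R(y/R)e(y)e^{iy\cdot\xi},
\]
where $\chi_R(y)=\chi(y)\prod_{k\in J}(R^{-2}+|y_k|^2)^{-s_k/2}$. These functions $\chi_R$ form a bounded set in $C_c^\infty$. By Lemma \ref{weyl} and Parseval's identity, $\|U_R\|_{L^\infty}\lesssim1\lesssim\|U_R\|_{L^2}$ for large $R$.

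On the other hand, $\chi(0)=0$, so $\chi(D/R)\Lambda\to0$ almost everywhere by the differentiation theorem for measures. If $s\le d/2$, then $U_R\to0$ almost everywhere, and bounded convergence gives $\|U_R\|_{L^2}\to0$. This contradiction proves $s>d/2$ and finishes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec5}

We keep the notation of Subsection \ref{suff}, and use the standard estimate
\begin{equation}\label{osc}
|S_jf(x)-S_jf(x')|\lesssim(1+\nu)\|f\|_{BMO}\qquad\text{if }|x-x'|\lesssim2^{\nu-j},\ \nu\ge0.
\end{equation}

\subsection{Inputs in $BMO$}

For $k\in Z\cap I$, the bound \eqref{kind1} already holds with $\|f_k\|_{BMO}$, by \eqref{analysis}. Let $k\in Z\setminus I$. The function $P_j$ vanishes when $\xi_k=0$, and $\sum_{\bn}P_{j,\bn}=P_j$ uniformly. So the sum over $\bn$ in \eqref{discrete} vanishes when $a_{k,j}$ is replaced by a constant sequence. For each fixed $\mu$, we may therefore replace $a_{k,j}$ by $a_{k,j}-a_{k,j}(\mu)$ in the definition of $c_j^{\bn}(\mu)$, simultaneously for all $k\in Z\setminus I$.

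For these $k$ we do not split $L_j$. Since $p_k=\infty$, we have $\delta_k=0$. By \eqref{Gbounds}, the Hausdorff-Young inequality, and \eqref{osc},
\[
G_k\big[\chi_B(a_{k,j}-a_{k,j}(\mu))\big](\mu)\le\|a_{k,j}-a_{k,j}(\mu)\|_{\ell^{t_k}(7B)}
\lesssim(1+\nu_k)R_k^{n/t_k}\|f_k\|_{BMO}
\]
for $\mu\in B$. This takes the place of \eqref{kind2}. The other factors in \eqref{pointwise} do not depend on $a_{k,j}$ and are unchanged. Hence \eqref{goal} holds with $\|f_k\|_{BMO}$ for $k\in Z$, which proves assertion (1).

\subsection{The boundedness into $H^1$}

The space $H^1$ is the dual of the closure of $C_c^\infty$ in $BMO$ (\cite{CW}). So it suffices to show, for each $I$ and each $b\in C_c^\infty$, that
\begin{equation}\label{dual}
\Big|\sum_{|j|\le j_1}\int u_jb\,dx\Big|\lesssim\|b\|_{BMO}\prod_{k=1}^N\|f_k\|_{H^{p_k}}.
\end{equation}
For $|I|=1$, Subsection \ref{suff} has already bounded $\sum u_j$ in $H^1$. Let $|I|\ge2$, fix $k\in I$, and put $b_j(\mu)=S_jb(2^{-j}\mu)$. The spectrum of $u_jS_jb$ lies in $\{|\zeta|\le3\cdot2^j\}$, so Poisson's formula gives
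\[
\int u_jb\,dx=\int u_jS_jb\,dx=2^{-jn}\sum_{\bn}\sum_\mu b_j(\mu)c_j^{\bn}(\mu).
\]
By hypothesis, $P_j$ vanishes on the subgroup $\{\xi_1+\dots+\xi_N=0\}$ of $\T^{nN}$. Summation of $\tau_P(\cdots)(\mu)$ over $\mu$ is integration over this subgroup, and hence
\[
\sum_{\bn}\sum_\mu\tau_{P_{j,\bn}}(a_{1,j},\dots,b_ja_{k,j},\dots,a_{N,j})(\mu)=0.
\]
It follows that $\int u_jb\,dx=2^{-jn}\sum_{\bn}\sum_\mu\widetilde c_j^{\,\bn}(\mu)$, where
\[
\widetilde c_j^{\,\bn}=b_jc_j^{\bn}-\tau_{P_{j,\bn}}(a_{1,j},\dots,b_ja_{k,j},\dots,a_{N,j}).
\]

This commutator does not change when a constant is subtracted from $b_j$. For $\mu$ in an $R_k$-block $B$, we subtract the value of $b_j$ at the corner of $B$. By \eqref{osc}, the difference is $O((1+\nu_k)\|b\|_{BMO})$ on $7B$. The index $k$ is of kind (i), so Step 3 of Subsection \ref{suff} uses only the $\ell^{t_k}(7B)$-norm of the $k$th sequence. That argument therefore applies to both terms of $\widetilde c^{\,\bn}$, and gives
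\[
\sum_{j,\mu}2^{-jn}|\widetilde c_j^{\,\bn}(\mu)|=\|\widetilde c^{\,\bn}\|_{1,1}
\lesssim\|b\|_{BMO}\prod_{k'=1}^N(1+\nu_{k'})^{C}R_{k'}^{-n\epsilon}\|f_{k'}\|_{H^{p_{k'}}}.
\]
Summing over $\bn$, we obtain \eqref{dual} and assertion (2).

\appendix
\section{}

For a family $c$, we write $c_j^\flat=\sum_\mu|c_j(\mu)|\one_{Q_{j,\mu}}$.

\begin{proof}[Proof of Lemma \ref{block}]
Let $p<\infty$ first. Let $\overline g_j$ be the function equal to $R^{-n\delta}\|g_j\|_{\ell^{1/\delta}(B)}$ on $2^{-j}B$, for each $R$-block $B$. The hypothesis gives $\overline g_j\lesssim R^{n(1/t-\delta)}\calM_tb_j^\flat$. By the Fefferman-Stein inequality, it remains to prove
\begin{equation}\label{reverse}
\|\{g_j^\flat\}\|_{L^p(\ell^2)}\lesssim\|\{\overline g_j\}\|_{L^p(\ell^2)}.
\end{equation}
This is clear for $\delta=0$. For $\delta>0$ we use a duality argument of the kind familiar from \cite[Lemma 2.1]{GK}. Choose $0<\gamma<\min\{p,2\}$, and let $\theta$ be the exponent conjugate to $1/(\gamma\delta)$. For $h_j\ge0$, H\"older's inequality on each cube $2^{-j}B$ gives
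\[
\sum_j\int(g_j^\flat)^\gamma h_j\,dx\lesssim\sum_j\int\overline g_j^{\,\gamma}\,\calM_\theta h_j\,dx.
\]
Since $1/\delta>\max\{p,2\}$, we have $\theta<\min\{(p/\gamma)',(2/\gamma)'\}$. So $\calM_\theta$ is bounded on the dual of $L^{p/\gamma}(\ell^{2/\gamma})$, and \eqref{reverse} follows.

Now let $p=\infty$, so that $\delta=0$. By H\"older's inequality,
\[
|g_j(\mu)|^2\lesssim R^{2n/t}R^{-n}\sum_{\mu'\in7B}|b_j(\mu')|^2,\qquad\mu\in B.
\]
Fix a dyadic cube $Q_0$, and consider $\sum_{Q\subset Q_0}|Q||g_Q|^2$. The generations $j$ for which $R2^{-j}$ is at most the side length of $Q_0$ contribute $\lesssim R^{2n/t}|Q_0|\|b\|_{\infty,2}^2$ in total. There are $\nu$ other generations, and each contributes $\lesssim R^{2n/t}|Q_0|\sup|b_Q|^2$. As $\sup|b_Q|\le\|b\|_{\infty,2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sampling}]
By the sampling theorem, $u_j=\sum_\mu c_j(\mu)\phi(2^j\cdot-\mu)$ whenever $\widehat\phi\in C_c^\infty(\{|\zeta|<2\})$ equals $1$ on $2^{-j}\supp\widehat{u_j}$. In the second assertion we can take $\widehat\phi=0$ near the origin and apply \eqref{synthesis}.

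For the first assertion with $p<\infty$, we use $|u_j|\lesssim\calM_tc_j^\flat$ with $t<\min\{1,p\}$, and the Fefferman-Stein inequality. For $p=\infty$, assume $\|c\|_{\infty,1}=1$, so that $|c_Q|\le1$, and fix a cube $Q_0$ of side $\ell$. The terms with $2^{-j}>\ell$ have a sum whose gradient is $O(1/\ell)$. Among the other terms, those for which $Q_{j,\mu}$ meets $3Q_0$ have total $L^1$-norm $O(|Q_0|)$. The rest have a sum that is $O(1)$ on $Q_0$. Thus the mean oscillation on $Q_0$ is $O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chirp}]
By Poisson's formula, it suffices to bound
\[
R^n\int\beta(x)e^{iR(\epsilon|x|^2-x\cdot\eta)}\,dx
\]
by $C(R/\epsilon)^{n/2}(1+|\eta|/\epsilon)^{-n-1}$. The formula for the Fourier transform of $e^{iR\epsilon|x|^2}$ gives the bound $CR^n(R\epsilon)^{-n/2}$ for all $\eta$. For $|\eta|\ge8\epsilon$, integration by parts gives the bound $CR^n(R|\eta|)^{-n-1}$. This is enough because $R\epsilon\ge1$.
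\end{proof}

\begin{proof}[Proof of Lemma \ref{weyl}]
We use Weyl differencing. Choose a basis of $\Gamma$. In the corresponding coordinates $z\in\Z^d$ we have $|y|^2=z\cdot Az$, with $A$ a positive definite integer matrix. Expand the square of the modulus of the sum, and let $h\in\Z^d$ be the difference of the two summation variables; then $|h|\lesssim R$. For fixed $h$, the phase is $2\pi\sqrt2\,z\cdot Ah$ up to a constant. Summation by parts in $z$ bounds the square by
\[
CR^d\sum_{|h|\lesssim R}\prod_{\alpha=1}^d\big(1+R\operatorname{dist}(\sqrt2\,(Ah)_\alpha,\Z)\big)^{-2}.
\]
The map $h\mapsto Ah$ is injective. Moreover, the numbers $\sqrt2\,t$ with $t\in\Z$ and $|t|\lesssim R$ are $c/R$-separated modulo $1$, for some $c>0$. Hence the last sum is $O(1)$.
\end{proof}

\end{document}
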